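\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{Equivalence and non-equivalence of additive-combinatorial linear inequalities for cardinality and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A guiding principle of entropic additive combinatorics is that a sumset inequality should remain true when sets are replaced by independent random variables and log-cardinality by entropy. We show that this principle is false, and we determine exactly how many sums it can tolerate on the smaller side of the inequality.

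Two sums are too many. We construct such an inequality, without differences, dilates or repeated summands, which holds for cardinalities in every abelian group and for volumes in $\R^d$, but fails for Shannon entropy on $\Z$ and for differential entropy on $\R$. A variant fails in every infinite abelian group. With one sum on the smaller side, every linear inequality for sums of sets does imply its entropy counterpart. If that sum involves all the sets, there is also a converse: an entropy inequality is valid if and only if its sumset counterpart holds, up to a constant, after an arbitrarily small fraction of each set is deleted from that sum.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Sumset inequalities and their entropy counterparts}

For finite nonempty subsets $A,B$ of an abelian group, let $A+B=\{a+b:a\in A,b\in B\}$, and let $hA$ be the sum of $h$ copies of $A$. Much of additive combinatorics rests on inequalities between the sizes of such sets \cite{TV06,Ruzsa-lecture}. Typical examples are Ruzsa's inequality
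\begin{equation}
|A|\,|B+C|\le |A+B|\,|A+C|,
\label{eq:ruzsa}
\end{equation}
the Pl\"unnecke--Ruzsa inequality $|A|^{h-1}|hB|\le|A+B|^h$, and the bound $|A+B+C|^2\le|A+B||A+C||B+C|$ together with its generalizations \cite{GMR10,BB12,MMT12}.

Each of these stays true if the sets are replaced by independent random variables and log-cardinality by the Shannon entropy $H$ \cite{KV83,Ruzsa09,Tao10,MMT12}. For instance, \eqref{eq:ruzsa} becomes
\[
H(X)+H(Y+Z)\le H(X+Y)+H(X+Z).
\]
The resulting calculus extends to differential entropy \cite{KM14}, and it is the basis of the proof of Marton's conjecture \cite{GGMT25}.

To describe the general form of these inequalities, let $\ell\in\Z_+^m$ be a vector of nonnegative integers. Given sets $A_1,\dots,A_m$ and random variables $X_1,\dots,X_m$, put
\[
A(\ell)\triangleq \ell_1A_1+\dots+\ell_mA_m,\qquad
X(\ell)\triangleq\sum_{j=1}^m\sum_{t=1}^{\ell_j}X_{j,t},
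\]
where the $X_{j,t}$ are independent and $X_{j,t}$ has the law of $X_j$. A finite family of real coefficients $\alpha=(\alpha_\ell)_{\ell\ne0}$ defines a \emph{sumset inequality}
\begin{equation}
\sum_\ell\alpha_\ell\log|A(\ell)|\le0
\label{eq:set}
\end{equation}
and an \emph{entropy inequality}
\begin{equation}
\sum_\ell\alpha_\ell H(X(\ell))\le0.
\label{eq:ent}
\end{equation}
We call $\alpha$ \emph{balanced} if $\sum_\ell\alpha_\ell=0$, and \emph{multiplicity-free} if it is supported on $\{0,1\}^m$.

\subsection{Equivalence of cardinality and entropy inequalities}

Makkuva and Wu \cite{MW18} explained why the Shannon and differential versions of the theory look alike: a balanced linear inequality holds for one if and only if it holds for the other. The older resemblance, between cardinality and entropy, has had no such explanation. As they observe, the usual passage to typical sets breaks down for sums. Known equivalence theorems avoid this obstacle by changing the problem. Ruzsa \cite{Ruzsa09} relates sums along graphs to sums of dependent random variables, and Lau and Nair \cite{LN23} relate sumsets to entropies maximized over couplings. For independent random variables, inequalities have been proved one at a time. The following question goes back to the beginnings of the subject \cite{Ruzsa09,Tao10}; see \cite[Section 1.1]{LGK25} for a recent formulation of its first part.

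\begin{question}
\label{ques:main}
Does every valid sumset inequality \eqref{eq:set} imply the entropy inequality \eqref{eq:ent}? In what sense does the converse hold?
\end{question}

The literal converse is known to fail. The inequality $H(X)+H(X+Y+Z)\le H(X+Y)+H(X+Z)$ is true, whereas $|A||A+B+C|\le|A+B||A+C|$ is not; see, e.g., \cite[Section 3.3]{NNZ26}. In this example the set inequality is restored, up to a constant, by replacing $A$ in $A+B+C$ with a large subset \cite{GMR08}. This is the natural form in which to look for a general converse.

The answer to Question~\ref{ques:main} depends on one parameter. Define the \emph{width} of $\alpha$ to be the number of vectors $\ell$ with $\alpha_\ell>0$ and $\ell_1+\dots+\ell_m\ge2$. This is the number of sums on the smaller side of the inequality, not counting individual sets. All the examples above have width one. We show that in width one sumset inequalities always imply entropy inequalities, and that the converse holds in the large-subset sense when the sum in question involves every set. In width two, both implications fail.

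The counterexample comes from the following difference between sets and random variables. If $A+B_1$ and $A+B_2$ are hardly larger than $A$, then a large part of $A$ hardly grows when \emph{all} of $B_1+B_2$ is added. If $X+Y_1$ and $X+Y_2$ have hardly more entropy than $X$, then the same is true of $X+Y_1+Y_2$ when $Y_1,Y_2$ are independent, but it can fail completely when they are dependent. Dependent variables are not allowed in \eqref{eq:ent}. We therefore regard $(Y_1,Y_2)$ as one random vector, and we produce $X+Y_1$, $X+Y_2$ and $X+Y_1+Y_2$ as three projections of a single independent sum. A projection is simulated by adding its kernel. The linear relation among the projections is enforced by an incidence configuration, the complete quadrilateral, which can be recognized from the sizes of sumsets.

\subsection{Main results}

All sets are finite and nonempty, and all random variables are discrete with finite entropy, unless stated otherwise. Logarithms are natural. Our first theorem answers the first part of Question~\ref{ques:main} in the negative.

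\begin{theorem}
\label{thm:main}
There is a balanced, multiplicity-free $\alpha$ of width two, with $m=16$, such that:
\begin{enumerate}
\item[(a)] \eqref{eq:set} holds for all sets in every abelian group, but \eqref{eq:ent} fails for some independent, finitely supported, $\Z$-valued random variables;
\item[(b)] \eqref{eq:set} holds for the volumes of all compact sets of positive measure in $\R^d$, but \eqref{eq:ent} fails for the differential entropies of some independent real random variables.
\end{enumerate}
\end{theorem}

\begin{remark}
The failure cannot be repaired by adjusting constants. The inequality is the linearization of an explicit implication of the usual kind: if certain ratios of cardinalities are at most $K$, then another ratio is at most $K^{O(1)}$ (see \eqref{eq:explicit}). The entropy version of this implication is false for every value of the exponent.
\end{remark}

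Now suppose that $\alpha$ has width at most one. Writing $e_1,\dots,e_m$ for the unit vectors, this means that there is a nonzero $k\in\Z_+^m$ with
\begin{equation}
\alpha_\ell\le0\quad\text{for all }\ell\notin\{k,e_1,\dots,e_m\}.
\label{eq:width}
\end{equation}
Let $\bar k_j\triangleq\max\{k_j,1\}$. For $j\in[m]\triangleq\{1,\dots,m\}$ and $T\subset[m]$, define
\[
g_{j,T}(\ell)\triangleq
\begin{cases}
1&\text{if $\ell_i>0$ for some $i\in T$},\\
\min\{\ell_j/\bar k_j,1\}&\text{otherwise}.
\end{cases}
\]

\begin{theorem}
\label{thm:transfer}
Let $\alpha$ satisfy \eqref{eq:width}. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sum_\ell\alpha_\ell\, g_{j,T}(\ell)\le0$ for all $j\in[m]$ and $T\subset[m]$;
\item[(ii)] \eqref{eq:ent} holds in every abelian group;
\item[(iii)] \eqref{eq:ent} holds in $\Z$.
\end{enumerate}
Moreover, if \eqref{eq:set} holds for all subsets of $\Z$, then (i)--(iii) hold.
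\end{theorem}

\begin{theorem}
\label{thm:converse}
Let $\alpha$ satisfy \eqref{eq:width}, where $\alpha_k>0$, $\sum_jk_j\ge2$ and $k_j\ge1$ for all $j$. Then (i)--(iii) are also equivalent to:
\begin{enumerate}
\item[(iv)] For every $\varepsilon\in(0,1/2]$, any sets $A_1,\dots,A_m$ in an abelian group have subsets $A_j'\subset A_j$ with $|A_j'|\ge(1-\varepsilon)|A_j|$ and
\begin{equation}
\alpha_k\log|A'(k)|+\sum_{\ell\ne k}\alpha_\ell\log|A(\ell)|\le\sum_{j=1}^m\max\{\alpha_{e_j},0\}\log\frac{k_j+1}{\varepsilon}.
\label{eq:large}
\end{equation}
\end{enumerate}
For given $k$, $\varepsilon$ and $A_1,\dots,A_m$, the same subsets work for all such $\alpha$ satisfying (i).
\end{theorem}

\begin{remark}
Theorem~\ref{thm:converse} determines all exponents with which a sum of large subsets can be bounded by a product of other sums, normalized by the sizes of the individual sets. Up to constants, it contains the inequalities of Pl\"unnecke and Ruzsa and their extension by Gyarmati, Matolcsi and Ruzsa \cite{GMR08}. In those results all the sums share one distinguished set, which is not required here. For example, with $m\ge4$ and indices modulo $m$,
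\[
|A_1'+\dots+A_m'|^{2m}\prod_{j=1}^m|A_j|^{m-3}\le(2/\varepsilon)^{m(m-3)}\prod_{j=1}^m|A_j+A_{j+1}+A_{j+2}|^{m-1}.
\]
Indeed, a set of $t\ge1$ indices meets at least $\min\{t+2,m\}$ of the triples, so (i) follows from $2m+(m-3)t\le(m-1)\min\{t+2,m\}$.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Theorem~\ref{thm:main} is built on the restricted-sum inequality \eqref{eq:GMR} of \cite{GMR10}. Encoding addition by incidences is von Staudt's classical idea, familiar in information theory from, e.g., \cite{DFZ05}. Without repeated summands, Lemma~\ref{lmm:decomp} is essentially the reduction to step functions of Abo Khamis, Kolaitis, Ngo and Suciu \cite{AKNS21}; see also \cite[Section 6]{Suciu23}. The maximum-entropy recombination in Lemma~\ref{lmm:coupling} was used for three variables by Nair, Namayandeh and Zhu \cite{NNZ26} in their proof of the Pl\"unnecke--Ruzsa inequality. We show that it yields full submodularity for any number of variables.
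\end{remark}

\subsection{Organization}

Section~\ref{sec:limits} presents the basic example behind Theorem~\ref{thm:main} and discusses the sharpness of the results. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pf-main}, and Theorems~\ref{thm:transfer} and~\ref{thm:converse} in Section~\ref{sec:pf-transfer}. The lemmas stated there are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:groups} gives a single sumset inequality whose entropy counterpart fails in every infinite abelian group.

\section{On the limits of the equivalence}
\label{sec:limits}

Gyarmati, Matolcsi and Ruzsa proved that, in any abelian group,
\begin{equation}
|A+S|^2\le|S|\,|A+B_1|\,|A+B_2|\qquad\text{whenever }S\subset B_1+B_2;
\label{eq:GMR}
\end{equation}
see \cite[Section 4]{GMR10} or \cite[Theorem 6.1]{GMR08}. For the dilate $2\cdot B=\{2b:b\in B\}$ this gives $|A+2\cdot B|^2\le|B||A+B|^2$. The entropy counterpart
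\[
2H(X+2Y)\le H(Y)+2H(X+Y)
\]
is false. Let $X$ be uniform on the vectors in $\{0,1\}^n$ with $2\lceil n/\log n\rceil$ ones, and let $Y$ be a uniformly chosen unit vector. Then $X+2Y$ reveals $Y$, so $H(X+2Y)-H(X)=H(Y)=\log n$. On the other hand, $X+Y$ usually hides $Y$ among the ones of $X$, and $H(X+Y)-H(X)\le\log\log n+3$ for large $n$ (Lemma~\ref{lmm:hide}). Thus Theorem~\ref{thm:transfer} does not extend to dilates. The work in Theorem~\ref{thm:main} lies in expressing this example with plain sums, only two of them on the smaller side.

Theorem~\ref{thm:converse} does not extend to width two either. Consider the valid inequality
\[
H(X_1+X_2)+H(X_1+X_2+X_3+X_4)\le H(X_1+X_2+X_3)+H(X_1+X_2+X_4).
\]
In $\Z^4$, let $I_j=\{0,\dots,q-1\}e_j$. Take $A_j=I_j$ for $j=1,3,4$, and $A_2=(I_1+I_2)\cup(I_3+I_4)$. Both sumsets on the right have size $O(q^3)$. If $|A_j'|\ge\frac34|A_j|$ for all $j$, then $A_2'$ contains at least half of each of the two squares. Hence $|A_1'+A_2'|=\Omega(q^3)$ and $|A_1'+\dots+A_4'|=\Omega(q^4)$, and the large-subset inequality fails by a factor of order $q$.

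A multiplicity-free counterexample to the first part of Question~\ref{ques:main} needs at least five sets, whatever its width. The following is proved in Appendix~\ref{app:four}.

\begin{prop}
\label{prop:four}
Let $m\le4$ and let $\alpha$ be multiplicity-free. If \eqref{eq:set} holds for all subsets of $\Z$, then \eqref{eq:ent} holds in every abelian group.
\end{prop}

We do not know the least number of sets in such a counterexample. We also leave open whether Theorem~\ref{thm:transfer} extends to inequalities with differences, and whether Theorem~\ref{thm:converse} holds when some $k_j$ vanish.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:pf-main}

For large $M$, the homomorphism $x\mapsto\sum_ix_iM^i$ from $\Z^d$ to $\Z$ is injective on any given finite set. Finite examples in $\Z^d$ therefore give examples in $\Z$, a fact we use without further comment.

Given sets $P_1,\dots,P_6$, write $P_I\triangleq\sum_{i\in I}P_i$, so that $P_{135}=P_1+P_3+P_5$. In the next lemma, the $P_i$ play the role of the six vertices of a complete quadrilateral in a projective plane. Its sides are $135$, $146$, $236$, $245$, and its diagonals are $12$, $34$, $56$. The set $W$ serves only to make the inequalities balanced and may be taken to be $\{0\}$ on first reading.

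\begin{lemma}
\label{lmm:quad}
There is an absolute constant $c>0$ with the following property. Let $W,A,B,D,R$ and $P_i,P_i'$ $(i\in[6])$ be sets in an abelian group. Put $w=|W|$ and $N=|P_1|/w$. Suppose that, for some $K\ge1$ and all $i\in[6]$,
\begin{gather}
|P_i|,\ |P_i'|\ge wN/K,\qquad |P_i+P_i'+W|,\ |A+P_1|\le KwN,\label{eq:h1}\\
|P_{135}|,\ |P_{146}|,\ |P_{236}|,\ |P_{245}|,\ |D+P_{12}|,\ |B+P_{34}|,\ |R+P_{56}|\le KwN^2,\label{eq:h2}\\
|A+B+P_{45}|,\ |A+B+P_{36}|\le K|A|N^2,\label{eq:h3}\\
|P_{346}|,\ |D+P_{125}|\ge wN^3/K.\label{eq:h4}
\end{gather}
Then
\begin{equation}
|A+B+R+P_{56}|^2\le K^c\,|A|^2N^4\,\frac{|B+W|}{w}.
\label{eq:quad}
\end{equation}
\end{lemma}

The second lemma turns implications of this kind into linear inequalities.

\begin{lemma}[Linearization]
\label{lmm:linear}
Let $\gamma,\delta_1,\dots,\delta_r$ be linear forms in the quantities $\log|A(\ell)|$, and let $c>0$. Suppose that $\gamma\le c\max_i\delta_i$ for all sets in all abelian groups. Then there is a probability vector $\lambda$ such that $\gamma\le c\sum_i\lambda_i\delta_i$ for all sets in all abelian groups.
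\end{lemma}

The third lemma supplies the random variables. For $x$ in an abelian group $\Gamma$, let $xe_j\in\Gamma^n$ have $x$ in position $j$ and zero elsewhere.

\begin{lemma}
\label{lmm:hide}
Let $u,v\in\Gamma$ be such that $u$, $v$ and $u+v$ are nonzero. Let $n$ be large and let $J$ be uniform on $[n]$. There is a random vector $\xi$, independent of $J$ and uniform on a subset of $\{0,u,v\}^n$, such that
\begin{align*}
H(\xi+xe_J)-H(\xi)&\le\log\log n+3\qquad(x=u,v),\\
H(\xi+(u+v)e_J)-H(\xi)&\ge\log n-3.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The inequality.} The sixteen sets are $W,A,B,R$ and the $P_i,P_i'$. Apply Lemma~\ref{lmm:quad} with $D=A+B+R$, and strengthen \eqref{eq:h4} to
\begin{equation}
|P_{346}|,\ |A+B+R+P_5|\ge wN^3/K.
\label{eq:h5}
\end{equation}
The left side of \eqref{eq:quad} is then at least $(wN^3/K)^2$. Since $wN=|P_1|$, we obtain
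\begin{equation}
\text{\eqref{eq:h1}, \eqref{eq:h2}, \eqref{eq:h3}, \eqref{eq:h5}}\quad\Longrightarrow\quad|P_1|^2|W|\le K^{c+2}|A|^2|B+W|.
\label{eq:explicit}
\end{equation}
Substitute $w=|W|$ and $N=|P_1|/|W|$. Each hypothesis then reads $\delta_i\le\log K$ for a balanced, multiplicity-free linear form $\delta_i$. Also $\max_i\delta_i\ge0$, because $|A+P_1|\ge|P_1|$. So \eqref{eq:explicit} says that the balanced form
\[
\gamma\triangleq2\log|P_1|+\log|W|-2\log|A|-\log|B+W|
\]
is at most $(c+2)\max_i\delta_i$. By Lemma~\ref{lmm:linear}, for some probability vector $\lambda$, the inequality
\begin{equation}
\gamma-(c+2)\sum_i\lambda_i\delta_i\le0
\label{eq:final}
\end{equation}
holds in every abelian group. This defines $\alpha$. Only the two sums in \eqref{eq:h5} can have positive coefficients, so the width is at most two. Once (a) is proved, Theorem~\ref{thm:transfer} shows that it is exactly two.

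\medskip
\emph{Two integer random variables.} Let $n$ be large and $N=4^n$. We construct independent $X,Y$ with values in $\{0,\dots,2N\}$ such that
\begin{equation}
\begin{gathered}
H(Y)=\log n,\qquad H(X)\le\log(2N/n),\qquad H(X+2Y)\ge\log(N/2),\\
H(X+Y)\le H(X)+\log\log n+3.
\end{gathered}
\label{eq:XY}
\end{equation}
Apply Lemma~\ref{lmm:hide} with $\Gamma=\Z$ and $u=v=1$, and put $U=\sum_i\xi_i4^{i-1}$ and $Y=4^{J-1}$. No carries occur in base $4$ when $U+Y$ or $U+2Y$ is formed. The only digit of $U+2Y$ exceeding $1$ is in position $J$. Hence $U+2Y$ is uniform on a set of size $M=ne^{H(U)}\le N$.

Let $q=\lceil N/M\rceil\le2N/M$. For $z_1,\dots,z_q\in\{0,\dots,N-1\}$, put $X=U+z_I$, where $I$ is uniform on $[q]$ and independent of $(U,Y)$. If the $z_i$ are chosen independently and uniformly, the expected collision probability $\sum_x\mathbb P[X+2Y=x]^2$ is at most $1/(qM)+1/N\le2/N$. Fix a choice for which it is at most $2/N$. Then $H(X+2Y)\ge\log(N/2)$, while $H(X)\le H(U)+\log q\le\log(2N/n)$. Finally, by data processing,
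\[
H(X+Y)-H(X)=I(Y;X+Y)\le I(Y;U+Y)\le\log\log n+3.
\]
This proves \eqref{eq:XY}.

\medskip
\emph{Failure of the entropy inequality.} Consider the following vectors in $\Z^3$:
\begin{equation}
\begin{aligned}
p_1&=(1,0,0),& p_3&=(0,1,0),& p_5&=(-1,1,0),\\
p_2&=(-1,1,1),& p_4&=(0,0,1),& p_6&=(-1,0,1).
\end{aligned}
\label{eq:vectors}
\end{equation}
Each of the triples $135,146,236,245$ spans a plane, and the triples $346$ and $125$ have determinant $\pm1$. Moreover, $p_3+p_4=p_2+p_1$ and $p_5+p_6=p_2-p_1$. Let $\theta,\theta_i,\theta_i'$ be uniform on $\{0,\dots,N-1\}$, independent of each other and of $(X,Y)$. Replace the sixteen sets by the independent random vectors
\[
W=0,\quad A=Xp_1,\quad B=Y(p_3+p_4),\quad R=\theta(p_5+p_6),\quad P_i=\theta_ip_i,\quad P_i'=\theta_i'p_i.
\]
Note that $H(P_1)-H(W)=\log N$. We check that the entropy version of every $\delta_i$ is at most $\log\log n+O(1)$.

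All these vectors have length $O(N)$. Each sum in \eqref{eq:h1} lies on a fixed line, and each sum in \eqref{eq:h2}, including $A+B+R+P_{12}$, lies in a fixed plane. Their entropies are thus at most $\log N+O(1)$ and $2\log N+O(1)$, respectively. Also $H(P_i)=H(P_i')=\log N$ and $H(P_{346})=3\log N$.

The functional $x_1+x_2$ maps $A+B+P_{45}$ to $X+Y$. Given its value, the sum has $O(N^2)$ possible values. Therefore
\[
H(A+B+P_{45})\le H(X+Y)+2\log N+O(1)\le H(A)+2\log N+\log\log n+O(1).
\]
The functional $x_1+x_3$ gives the same bound for $A+B+P_{36}$. The functional $x_1+x_2+x_3$ maps $A+B+R+P_5$ to $X+2Y$, and this sum has conditional entropy $2\log N$ given $(X,Y)$. Therefore
\[
H(A+B+R+P_5)\ge H(X+2Y)+2\log N\ge3\log N-\log2.
\]
This accounts for all the $\delta_i$. By \eqref{eq:XY}, however, the entropy version of $\gamma$ is
\[
2\log N-2H(X)-H(Y)\ge\log n-2\log2.
\]
So the entropy version of \eqref{eq:final} fails for large $n$, which proves (a).

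\medskip
\emph{The continuous statements.} By \cite[Theorem 2]{MW18}, a balanced linear inequality that holds for the differential entropies of all independent continuous real random variables also holds for the Shannon entropies of all independent discrete real random variables. Hence (a) implies that the differential entropy inequality fails.

For compact $A_j\subset\R^d$ and $\eta>0$, let $A_j^\eta$ consist of the points of $\eta\Z^d$ within sup-distance $m\eta$ of $A_j$. Let $\ell\in\{0,1\}^m$ be nonzero. If $z\in A(\ell)$, then a lattice point nearest to $z$ belongs to $A^\eta(\ell)$: round all summands of $z$ but one, and absorb the error in the last. So the cubes of side $\eta$ centered on $A^\eta(\ell)$ cover $A(\ell)$. They also lie in its $(m^2+1)\eta$-neighborhood. By compactness, $\eta^d|A^\eta(\ell)|\to\mathrm{vol}(A(\ell))$ as $\eta\to0$. Since $\alpha$ is balanced, the factors $\eta^d$ cancel in \eqref{eq:set}, and the volume inequality follows.
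\end{proof}

\section{Proofs of Theorems~\ref{thm:transfer} and~\ref{thm:converse}}
\label{sec:pf-transfer}

Call $f:\Z_+^m\to\R$ a \emph{profile} if $f(0)=0$ and, for each $j$, the increment $f(\ell+e_j)-f(\ell)$ is nonnegative and nonincreasing in every coordinate of $\ell$. The function $\ell\mapsto H(X(\ell))$ is a profile, as observed in essence in \cite{KV83}. Indeed, its increment is $I(X_j';X(\ell)+X_j')$ for a fresh copy $X_j'$ of $X_j$, and data processing applies.

The first lemma reduces inequalities of width one to the functions $g_{j,T}$.

\begin{lemma}
\label{lmm:decomp}
For every profile $f$ and nonzero $k\in\Z_+^m$, there is a nonnegative linear combination $g$ of the functions $g_{j,T}$ such that $g\le f$ everywhere and $g=f$ at $k,e_1,\dots,e_m$.
\end{lemma}

The second realizes these functions simultaneously by sets and by random variables.

\begin{lemma}
\label{lmm:test}
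Fix $k,j,T$. For every prime $p>\bar k_j$ there are sets $A_1,\dots,A_m\subset\Z$ with the following property. If $A_i'\subset A_i$, $|A_i'|\ge|A_i|/2$ and $X_i$ is uniform on $A_i'$ for each $i$, then both $\log|A'(\ell)|$ and $H(X(\ell))$ equal
\[
g_{j,T}(\ell)\,\bar k_j\log p+O_{k,\ell}(1).
\]
\end{lemma}

The third allows us to apply inequalities for profiles to certain \emph{dependent} random variables.

\begin{lemma}
\label{lmm:coupling}
Let $\mu_1,\dots,\mu_s$ be finitely supported distributions on an abelian group. Among their couplings $(Z_1,\dots,Z_s)$ that maximize $H(Z_1+\dots+Z_s)$, there is one for which $S\mapsto H(\sum_{i\in S}Z_i)$ is nondecreasing and submodular on the subsets of $[s]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Assume (i). For a profile $f$, take $g$ from Lemma~\ref{lmm:decomp}. By \eqref{eq:width},
\begin{equation}
\sum_\ell\alpha_\ell f(\ell)\le\sum_\ell\alpha_\ell g(\ell)\le0.
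\label{eq:profile}
\end{equation}
This gives (ii), and (ii) trivially implies (iii). If either (iii) holds or \eqref{eq:set} holds in $\Z$, apply it to the examples of Lemma~\ref{lmm:test} with $A_i'=A_i$. Dividing by $\log p$ and letting $p\to\infty$ gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Applying (iv) with $\varepsilon=1/2$ to the sets of Lemma~\ref{lmm:test} gives (i) in the same way.

Conversely, assume (i). Among all subsets $A_j'\subset A_j$ with $|A_j'|\ge(1-\varepsilon)|A_j|$, choose those minimizing $q\triangleq|A'(k)|$. This choice does not depend on $\alpha$. Let $s=\sum_jk_j$, and assign types in $[m]$ to the positions $1,\dots,s$ so that $k_j$ positions have type $j$. Consider $s$-tuples whose entries in positions of type $j$ belong to $A_j$, and put
\[
r_j\triangleq\left\lceil\frac{qk_j}{\varepsilon|A_j|}\right\rceil.
\]

We claim that there are $q$ such tuples, with distinct sums, in which no element occurs more than $r_j$ times in any one position of type $j$. Choose them greedily. While fewer than $q$ have been chosen, at most $k_jq/r_j\le\varepsilon|A_j|$ elements of $A_j$ have reached their quota in some position of type $j$. Delete these elements from $A_j$, for each $j$. By the minimality of $q$, the remaining sets still produce at least $q$ sums, so another tuple can be added. This proves the claim.

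Pick one of the $q$ tuples uniformly at random. Its sum has entropy $\log q$. Since $q\ge|A_j'|\ge\varepsilon|A_j|$, every atom of an entry of type $j$ has probability at most
\[
\frac{r_j}{q}\le\frac{k_j}{\varepsilon|A_j|}+\frac1q\le\frac{k_j+1}{\varepsilon|A_j|}.
\]
Apply Lemma~\ref{lmm:coupling} to the $s$ marginals of this tuple, and let $\phi(S)=H(\sum_{i\in S}Z_i)$ for the resulting coupling. Order the positions of each type uniformly at random. Let $S_\ell$ consist of the first $\min\{\ell_j,k_j\}$ positions of type $j$, for all $j$, and put $f(\ell)=\mathbb E\,\phi(S_\ell)$. For each ordering, $\ell\mapsto\phi(S_\ell)$ is a profile because $\phi$ is nondecreasing and submodular. Hence $f$ is a profile. It satisfies
\[
f(k)\ge\log q,\qquad f(e_j)\ge\log|A_j|-\log\frac{k_j+1}{\varepsilon},\qquad f(\ell)\le\log|A(\ell)|\quad\text{for all }\ell.
\]
Substituting these bounds in \eqref{eq:profile} gives \eqref{eq:large}.
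\end{proof}

\section{Proofs of lemmas}
\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lmm:quad}}

Besides \eqref{eq:ruzsa} and \eqref{eq:GMR}, we use two standard facts \cite{TV06,Ruzsa-lecture}.
\begin{itemize}
\item \emph{Ruzsa's covering lemma}: for any sets $Z,Q$ there is $T\subset Z$ with $|T|\le|Z+Q|/|Q|$ and $Z\subset T+Q-Q$.
\item \emph{The Pl\"unnecke--Ruzsa estimates}: if $|Q+Q|\le L|Q|$, then $|aQ-bQ|\le L^{a+b}|Q|$ for all integers $a,b\ge0$.
\end{itemize}
The proof has three steps. We first show that the $P_i$ behave like subgroups. We then show that the two lower bounds \eqref{eq:h4} prevent the quadrilateral from degenerating. Finally, we project $B$ to $P_1$ in three directions and apply \eqref{eq:GMR}.

Write $x\lesssim y$ if $x\le K^Cy$ for an absolute constant $C$, and put $\hat Q=Q-Q$. Call $Q$ \emph{nearly closed} if $|Q+Q|\lesssim|Q|$. The symbol $O(Q)$ stands for a set of the form $T+a\hat Q$, where $|T|\lesssim1$ and $a$ is an absolute constant. By the covering lemma, $|Z+Q|\lesssim|Q|$ implies $Z\subset O(Q)$. Each rule below is used a bounded number of times, so all implied constants are absolute.

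\medskip
\emph{Step 1: nearly closed sets.} If $Q$ is nearly closed, then for all sets $Z,Z'$,
\begin{gather}
Z'\subset Z+O(Q)\quad\Longrightarrow\quad|Z'+Q|\lesssim|Z+Q|,\label{eq:absorb}\\
|Z+Z'+Q|\,|Q|\lesssim|Z+Q|\,|Z'+Q|.\label{eq:submod}
\end{gather}
To see this, write $Z\subset T_Z+\hat Q$ with $|T_Z|\le|Z+Q|/|Q|$, and likewise for $Z'$. If $Z'\subset Z+T+a\hat Q$, then $Z'+Q\subset T_Z+T+(a+2)Q-(a+1)Q$. Also $Z+Z'+Q\subset T_Z+T_{Z'}+3Q-2Q$. The Pl\"unnecke--Ruzsa estimates now give both claims.

Since $Q\subset O(Q)$, \eqref{eq:absorb} gives $|Z+Q+Q|\lesssim|Z+Q|$. Applying this twice shows that a sum of two nearly closed sets is nearly closed. By \eqref{eq:h1} and \eqref{eq:ruzsa}, we have $wN\lesssim|P_i|\lesssim wN$ and $|P_i+P_i|\le|P_i+P_i'|^2/|P_i'|\lesssim|P_i|$. Hence every $P_I$ is nearly closed.

By \eqref{eq:h1} again, $W\subset O(P_i)$ for each $i$. Thus, for nonempty $I$, we have $W\subset O(P_I)$ and $|P_I+W|\lesssim|P_I|$. For $i\notin I$, \eqref{eq:ruzsa} then gives
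\begin{equation}
|P_I+P_i|\le|P_I+W|\,|P_i+W|/w\lesssim N|P_I|.
\label{eq:step}
\end{equation}

\medskip
\emph{Step 2: nondegeneracy.} Call a pair $ij$ \emph{good} if $|P_{ij}|\gtrsim wN^2$, and call $I\subset[6]$ \emph{spanning} if $|P_I|\gtrsim wN^3$. Supersets of spanning sets are spanning. Inequality \eqref{eq:submod}, with $Q=P_i$ and $Q=P_{ij}$ respectively, yields two rules.
\begin{enumerate}
\item[(R1)] If $|Z+P_i|\lesssim wN^2$ and $|Z+P_i+P_j|\gtrsim wN^3$ for some $Z$, then $ij$ is good.
\item[(R2)] If a good pair $ij$ lies both in $I$ and in a side $L\in\{135,146,236,245\}$, then $|P_{I\cup L}|\lesssim|P_I|$. In particular, $I$ is spanning if $I\cup L$ is.
\end{enumerate}
We now make the following deductions, in order.
\begin{enumerate}
\item The set $346$ is spanning by \eqref{eq:h4}. By \eqref{eq:step}, the pairs $34$ and $36$ are good.
\item Rule (R1), applied to $D+P_{12}$ and $D+P_{125}$, shows that $15$ and $25$ are good.
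\item By (R2), we may adjoin $2$ to $1356$ using the pair $36$, and then adjoin $4$ using the pair $25$. The result contains $346$, so $1356$ is spanning. Since $135$ is a side, (R1) shows that $16$ and $56$ are good.
\item By (R2), we may adjoin $4$ to $136$ using the pair $16$, so $136$ is spanning. Hence $1236$ is spanning. Since $236$ is a side, (R1) shows that $12$ is good.
\item By \eqref{eq:submod}, $|P_{125}|\gtrsim|D+P_{125}||P_{12}|/|D+P_{12}|\gtrsim wN^3$. Hence $1245$ is spanning. Since $245$ is a side, (R1) shows that $14$ is good.
\item By (R2), we may adjoin $6$ and $3$ to $145$ using the pairs $14$ and $15$. So $145$ is spanning.
\end{enumerate}
In summary,
\begin{equation}
|P_{15}|,\ |P_{16}|,\ |P_{34}|,\ |P_{56}|\gtrsim wN^2,\qquad|P_{145}|,\ |P_{136}|\gtrsim wN^3.
\label{eq:nondeg}
\end{equation}

\medskip
\emph{Step 3: three projections.} By \eqref{eq:h2}, \eqref{eq:nondeg} and the covering lemma, there are sets $T_0,T_1,T_2$ of size $\lesssim1$ with
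\[
B\subset T_0+\hat P_3+\hat P_4,\qquad P_3\subset T_1+\hat P_1+\hat P_5,\qquad P_4\subset T_2+\hat P_1+\hat P_6.
\]
For the same reason, $R\subset O(P_{56})$. The covering lemma also gives $B_0\subset B$ with $|B_0|\le|B+W|/w$ and $B\subset B_0+\hat W$. For each $b\in B_0$, fix representations
\[
b=t_0+x_1+x_2,\qquad x_1=t_1+y_1(b)+u_1,\qquad x_2=t_2+y_2(b)+u_2,
\]
where $t_0\in T_0$, $x_1\in\hat P_3$, $x_2\in\hat P_4$, $u_1\in2\hat P_5$, $u_2\in2\hat P_6$, and $t_i\in\hat T_i$, $y_i(b)\in2\hat P_1$ for $i=1,2$. Define
\[
B_i\triangleq\{y_i(b):b\in B_0\}\quad(i=1,2),\qquad S\triangleq\{y_1(b)+y_2(b):b\in B_0\}.
\]
Then $S\subset B_1+B_2$ and $|S|\le|B+W|/w$. We have the identities
\begin{align*}
y_1(b)&=b-t_0-t_1-x_2-u_1,\\
y_2(b)&=b-t_0-t_2-x_1-u_2,\\
b&=y_1(b)+y_2(b)+t_0+t_1+t_2+u_1+u_2.
\end{align*}
Together with $\hat W\subset O(P_{56})$, they show that
\begin{equation}
B_1\subset B+O(P_{45}),\qquad B_2\subset B+O(P_{36}),\qquad B\subset S+O(P_{56}).
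\label{eq:proj}
\end{equation}

Let $Z=A+W+B_1$. Each of its three summands lies in $O(P_1)$, so $|Z+P_1|\lesssim wN$ by \eqref{eq:absorb}. By \eqref{eq:proj}, $Z\subset A+B+O(P_{45})$, so $|Z+P_{45}|\lesssim|A|N^2$ by \eqref{eq:absorb} and \eqref{eq:h3}. Now \eqref{eq:ruzsa} and \eqref{eq:nondeg} give
\[
|A+W+B_1|\le\frac{|Z+P_1|\,|Z+P_{45}|}{|P_{145}|}\lesssim|A|.
\]
The same argument with $P_{36}$ gives $|A+W+B_2|\lesssim|A|$. Applying \eqref{eq:GMR} to the set $A+W$, we obtain
\[
|A+W+S|^2\lesssim|A|^2\,|B+W|/w.
\]
Finally, $A+B+R\subset A+S+O(P_{56})$. By \eqref{eq:absorb}, \eqref{eq:ruzsa} and \eqref{eq:step},
\[
|A+B+R+P_{56}|\lesssim|A+S+P_{56}|\le\frac{|A+S+W|\,|P_{56}+W|}{w}\lesssim N^2|A+W+S|.
\]
The last two displays prove \eqref{eq:quad}.\qed

\subsection{Proof of Lemma~\ref{lmm:linear}}

Let $\mathcal V\subset\R^r$ be the set of values of $(\gamma-c\delta_i)_{i\in[r]}$, over all sets in all abelian groups. By hypothesis, $\mathcal V$ misses the open positive orthant. Taking Cartesian products shows that $\mathcal V$ is closed under addition. Hence no rational convex combination of points of $\mathcal V$ lies in the orthant. As the orthant is open, the same is true of every convex combination. By the separating hyperplane theorem, there is $\lambda\ne0$ with $\langle\lambda,x\rangle\le\langle\lambda,y\rangle$ for all $x\in\mathcal V$ and all $y$ in the orthant. This forces $\lambda\ge0$ and $\langle\lambda,x\rangle\le0$ on $\mathcal V$. Normalizing $\lambda$ proves the lemma.\qed

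\subsection{Proof of Lemma~\ref{lmm:hide}}

Let $t=\lceil n/\log n\rceil$, and take $n$ so large that $2t\le n$ and $(2t/n)\log n\le3$. Let $\xi$ be a uniformly random rearrangement of a list of $t$ copies of $u$, $t$ copies of $v$ and $n-2t$ zeros. For every $x\in\Gamma$,
\[
H(\xi+xe_J)-H(\xi)=I(J;\xi+xe_J)=\log n-H(J\mid\xi+xe_J).
\]
The event $\{\xi_J=0\}$ has probability $1-2t/n$.

Let $x\in\{u,v\}$. Given $\xi_J=0$ and $\xi+xe_J=z$, the index $J$ is uniform on $\{i:z_i=x\}$, which has more than $t$ elements. Since conditioning reduces entropy, $H(J\mid\xi+xe_J)\ge(1-2t/n)\log t$. Therefore
\[
I(J;\xi+xe_J)\le\log(n/t)+(2t/n)\log t\le\log\log n+3.
\]

Now let $x=u+v$, so that $x\notin\{0,u,v\}$. If some coordinate of $\xi+xe_J$ equals $x$, it must be the $J$th, and this happens whenever $\xi_J=0$. Hence $H(J\mid\xi+xe_J)\le(2t/n)\log n\le3$.\qed

\subsection{Proof of Lemma~\ref{lmm:decomp}}

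Write $\vee$ and $\wedge$ for coordinatewise maximum and minimum. Since $g_{j,T}(\ell)=g_{j,T}(\ell\wedge\bar k)$ and $f$ is nondecreasing, it suffices to work in the box $0\le\ell\le\bar k$. Relabel the coordinates so that those with $k_j=0$ come last. Put $F_j=(\bar k_1,\dots,\bar k_j,0,\dots,0)$, so that $k=F_{m'}$ for some $m'\le m$. Define
\[
d_j\triangleq f(F_j)-f(F_{j-1}),\qquad a_j(\ell)\triangleq d_j-\bigl[f(\ell\vee F_j)-f(\ell\vee F_{j-1})\bigr].
\]
By telescoping, $\sum_ja_j=f$ on the box. The bracket is the sum of the increments of $f$ in direction $j$ from $\ell_j$ to $\bar k_j$, so it is nonnegative and nonincreasing in $\ell$. Thus $a_j$ is nondecreasing and $0=a_j(0)\le a_j\le d_j$. Moreover, $a_j$ is concave in $\ell_j$ and equals $d_j$ when $\ell_j=\bar k_j$.

For $i\ne j$, put $v_{ij}=a_j(e_i)$. By concavity, $d_j/\bar k_j\le a_j(e_j)\le d_j$, so we can choose $v_{jj}\in[0,d_j]$ with
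\[
v_{jj}+(d_j-v_{jj})/\bar k_j=a_j(e_j).
\]
Let $T_j(x)=\{i:v_{ij}>x\}$ and $g_j=\int_0^{d_j}g_{j,T_j(x)}\,dx$. This is a nonnegative combination of the functions $g_{j,T}$. For nonzero $\ell$ in the box,
\[
g_j(\ell)=v+\frac{\ell_j}{\bar k_j}(d_j-v),\qquad\text{where }v=\max\{v_{ij}:\ell_i>0\}.
\]
In particular, $g_j(e_i)=a_j(e_i)$ for all $i$.

We claim that $g_j(\ell)\le a_j(\ell)$. Let $i$ attain the maximum defining $v$, and consider the affine function $t\mapsto v+(t/\bar k_j)(d_j-v)$. If $i\ne j$, it agrees with the concave function $t\mapsto a_j(e_i+te_j)$ at $t=0$ and $t=\bar k_j$. Hence $g_j(\ell)\le a_j(e_i+\ell_je_j)\le a_j(\ell)$. If $i=j$, then $\ell_j\ge1$, and the affine function agrees with $t\mapsto a_j(te_j)$ at $t=1$ and $t=\bar k_j$. Hence $g_j(\ell)\le a_j(\ell_je_j)\le a_j(\ell)$.

It follows that $g=\sum_jg_j$ satisfies $g\le f$ and $g(e_i)=f(e_i)$ for all $i$. Finally, $g_j(k)=d_j$ for $j\le m'$, so $g(k)\ge\sum_{j\le m'}d_j=f(k)$.\qed

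\subsection{Proof of Lemma~\ref{lmm:test}}

Let $d=\bar k_j$. It suffices to construct the sets in $\Z^d$, and then embed the finitely many sums under consideration in $\Z$. Let
\[
Q=\{0,\dots,p-1\}^d,\qquad C=\{(t,\,t^2\bmod p,\,\dots,\,t^d\bmod p):0\le t<p\}\subset Q.
\]
Take $A_i=Q$ for $i\in T$, take $A_j=C$ if $j\notin T$, and take $A_i=\{0\}$ otherwise. We always have $|A'(\ell)|=O_{k,\ell}(p^d)$. If $\ell$ vanishes on $T$, we also have $|A'(\ell)|\le p^{\ell_j}$. This gives the required upper bound on $\log|A'(\ell)|$.

Since $H(X(\ell))\le\log|A'(\ell)|$, it remains to bound the entropy from below. If $\ell_i>0$ for some $i\in T$, then $H(X(\ell))\ge H(X_i)\ge\log(p^d/2)$. Otherwise let $r=\min\{\ell_j,d\}$. A sum of $r$ points of $C$ determines the first $r$ power sums of their parameters modulo $p$. Since $p>r$, Newton's identities recover the parameters up to order. Hence $H(X(\ell))\ge r\log(p/2)-\log r!$.

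Both lower bounds use only sums of at most $d$ points, and the upper bounds survive any homomorphism. So an embedding that is injective on $dQ$ works for all $\ell$ at once.\qed

\subsection{Proof of Lemma~\ref{lmm:coupling}}

The couplings that maximize the entropy of the total sum form a nonempty compact set. Choose one of them with the largest joint entropy. For $S\subset[s]$, write $Z_S=(Z_i)_{i\in S}$, $\Sigma_S=\sum_{i\in S}Z_i$ and $\phi(S)=H(\Sigma_S)$.

Fix $S$, and redraw $Z_S$ from its conditional law given $\Sigma_S$, conditionally independently of $Z_{[s]\setminus S}$. This preserves the laws of $Z_S$ and of $(\Sigma_S,Z_{[s]\setminus S})$. It therefore preserves all marginals and the law of the total sum. It increases the joint entropy by $I(Z_S;Z_{[s]\setminus S}\mid\Sigma_S)$, so this quantity vanishes for our coupling.

Put $Z_0=\Sigma_{[s]}$ and $E=\{0,1,\dots,s\}$. The tuples $Z_{E\setminus S}$ and $(\Sigma_S,Z_{[s]\setminus S})$ determine each other. Hence
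\[
H(Z_S)+H(Z_{E\setminus S})-H(Z_E)=I(Z_S;Z_{E\setminus S})=H(\Sigma_S)+I(Z_S;Z_{[s]\setminus S}\mid\Sigma_S)=\phi(S).
\]
Joint entropy is submodular, and taking complements preserves submodularity. So $\phi$ is submodular.

Replacing $Z_i$ by an independent copy gives a coupling whose total sum has entropy at least $\phi([s]\setminus\{i\})$. By maximality, $\phi([s])\ge\phi([s]\setminus\{i\})$. Submodularity now gives $\phi(S\cup\{i\})\ge\phi(S)$ for all $S$.\qed

\section{Extensions to general groups}
\label{sec:groups}

The example in Section~\ref{sec:pf-main} uses multiplication by $2$, so it does not apply in $\F_2^n$. Lemmas~\ref{lmm:quad} and~\ref{lmm:hide} have no such restriction. At the cost of a third sum on the smaller side, they give a counterexample in all infinite groups at once.

\begin{theorem}
\label{thm:groups}
There is a balanced, multiplicity-free $\alpha$ of width at most three, with $m=15$, such that \eqref{eq:set} holds in every abelian group and \eqref{eq:ent} fails in every infinite abelian group.
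\end{theorem}

\begin{proof}
Apply Lemma~\ref{lmm:quad} with $D=R=\{0\}$. Write its hypotheses as $\delta_i\le\log K$ and its conclusion as $\gamma\le c\log K$, where
\[
\gamma=2\log|A+B+P_{56}|-2\log|A|-4\log\frac{|P_1|}{|W|}-\log\frac{|B+W|}{|W|}.
\]
Lemma~\ref{lmm:linear} gives a balanced inequality $\gamma\le c\sum_i\lambda_i\delta_i$, valid in every abelian group. Only the sums $A+B+P_{56}$, $P_{346}$ and $P_{125}$ can occur on its smaller side. To violate its entropy version, it suffices to find random variables with $\delta_i\le\log\log n+O(1)$ for all $i$ and $\gamma\ge\log n-O(1)$.

Over $\Z$, use the random variables of Section~\ref{sec:pf-main}, omitting $R$. We have $H(P_{125})=3\log N$, and the other $\delta_i$ are bounded as before. The functional $x_1+x_2+x_3$ shows that $H(A+B+P_{56})\ge H(X+2Y)+2\log N$. So $\gamma\ge\log n-O(1)$ by \eqref{eq:XY}.

Next fix a prime $p$. Apply Lemma~\ref{lmm:hide} with $\Gamma=\F_p^2$ and a basis $u,v$ of $\Gamma$. Let $V=\Gamma^n$ and $N=|V|$. For $x\in V$, let $xp_i\in V^3$ be obtained by multiplying $x$ by each coordinate of the vector $p_i$ in \eqref{eq:vectors}. With $\theta_i,\theta_i'$ uniform on $V$, independent of each other and of $(\xi,J)$, take
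\[
W=0,\quad A=(\xi,0,0),\quad B=(0,ue_J,ve_J),\quad P_i=\theta_ip_i,\quad P_i'=\theta_i'p_i.
\]
The entropy versions of \eqref{eq:h1}, \eqref{eq:h2} and \eqref{eq:h4} hold with $K=1$. The sums $P_{45}$, $P_{36}$ and $P_{56}$ are uniform on the kernels of $x_1+x_2$, $x_1+x_3$ and $x_1+x_2+x_3$, respectively. Therefore
\begin{align*}
H(A+B+P_{45})&=2\log N+H(\xi+ue_J),\\
H(A+B+P_{36})&=2\log N+H(\xi+ve_J),\\
H(A+B+P_{56})&=2\log N+H(\xi+(u+v)e_J).
\end{align*}
Since $H(B)=\log n$, Lemma~\ref{lmm:hide} gives $\delta_i\le\log\log n+3$ and $\gamma\ge\log n-6$. Thus the entropy inequality fails in $\F_p^{6n}$ for large $n$.

Finally, let $G$ be an infinite abelian group. If the orders of its elements are unbounded, the integer example transfers to $G$ through $x\mapsto xg$, where $g$ has sufficiently large or infinite order. Otherwise $G$ is a direct sum of cyclic groups of bounded order, by Pr\"ufer's theorem. It then contains $\F_p^d$ for some prime $p$ and every $d$.
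\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:four}}
\label{app:four}

We may assume that $m=4$. The function $S\mapsto H(\sum_{j\in S}X_j)$ belongs to the cone of nondecreasing submodular functions on the subsets of $[4]$ that vanish at $\emptyset$. It suffices to find, for a generator $f$ of each extreme ray of this cone, sets in some $\Z^d$ with
\[
\log\Bigl|\sum_{j\in S}A_j\Bigr|=f(S)\log q+O(1)\qquad(S\subset[4],\ q\to\infty).
\]
The cone has $41$ extreme rays \cite{MS95,HRSV00}. Up to permutation, they are generated by:
\begin{enumerate}
\item rank functions of matroids on four elements;
\item the dimension function of three distinct lines in a two-dimensional space, together with the whole space;
\item the dimension function of three independent lines and a generic plane in a three-dimensional space;
\item the function equal to $2$ on singletons, $3$ on pairs other than $\{3,4\}$, and $4$ on all other nonempty sets.
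\end{enumerate}
In the first three cases, $f(S)=\dim\sum_{j\in S}V_j$ for rational subspaces $V_j$, and we take $A_j=V_j\cap\Z^d\cap[-q,q]^d$. In the last case, let $I_j=\{0,\dots,q-1\}e_j\subset\Z^4$ and take
\[
A_1=I_1+I_3,\qquad A_2=(I_1+I_4)\cup(I_2+I_3),\qquad A_3=I_1+I_2,\qquad A_4=I_3+I_4.
\]
Each sumset is a union of at most two boxes whose nontrivial sides have length $\Theta(q)$. By inspection, the largest dimension of such a box is $f(S)$.\qed

\end{document}
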